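\documentclass[aps,pra,onecolumn]{revtex4}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact two-component breather solutions of the nonlinear Klein-Gordon equation\\ and their minimal tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact solutions of the nonlinear Klein-Gordon equation are constructed whose core is a breather of small amplitude $\e$ with two, or any number of, components. They exist for all times on the whole line and are uniformly approximated by an explicit profile. The two-component pulse oscillates with the sum and difference of frequencies and wave numbers and carries a standing wave of order $\e^3$. The least possible momentum flux of this wave is shown to be $(g^2\Gamma+o(1))\e^8$, where $g$ is the deviation of the quintic coefficient from its sine-Gordon value and $\Gamma$ is given explicitly. It is proved that $\Gamma>0$ for every two-component pulse. Hence for $g\ne0$, and in particular for the cubic equation, the tail cannot be removed. Localized two-component breathers with incommensurate frequencies are excluded as well. Solutions of finite energy are obtained which follow the profile for all times $o(\e^{-5})$.

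\vskip+0.2cm
\emph{Keywords:} Nonlinear Klein-Gordon equation, Two-component nonlinear waves, Spatial dynamics, Radiation.
\end{abstract}

\maketitle

\section{Introduction}

The area of an optical pulse under self-induced transparency obeys, in the simplest model, the sine-Gordon equation \cite{MH}. For weak pulses this leads to the nonlinear Klein-Gordon equation
\begin{equation}\label{kg0}
U_{tt}-C_0U_{zz}=-\alpha_0^2U+\frac{\alpha_0^2}{6}U^3+O(U^5)
\end{equation}
for a real function $U(z,t)$. We choose units in which $C_0=\alpha_0=1$, allow any smooth remainder, and write Eq.~(\ref{kg0}) as
\begin{equation}\label{kg}
U_{tt}-U_{zz}+\sin U=R(U),\qquad R(U)=gU^5+O(U^6).
\end{equation}
The purely cubic equation has $g=1/120$.

In Ref.~\cite{A1} (see also \cite{A2}), Adamashvili used a formal reduction to coupled nonlinear Schr\"odinger (NLS) equations to obtain a two-component breather of Eq.~(\ref{kg0}). Its components have frequencies near $\omega\pm\Omega_\pm$, wave numbers $k\pm Q_\pm+k_\pm$ and a common sech envelope. No error estimate is given there, and the assumption that the shifts $k_\pm$ are small compared with $Q_\pm$ cannot be met. Indeed, Eq.~(22) of that paper gives $v_+-v_-=2p_-k_--2p_+k_+$, while by its Eq.~(19) $v_\pm$ is the group velocity at $k\pm Q_\pm$ and $2p_\pm$ is the derivative of this velocity. Thus $|k_+|+|k_-|\ge(1-o(1))(Q_++Q_-)$, and a different profile is needed.

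For $R=0$, bound states of several breathers are known exactly \cite{H72}. They have been compared with numerically observed modulated oscillons of nonintegrable models \cite{LE,BRSW}. Quintic perturbations of their envelopes, the NLS bound states \cite{ZS,SY}, have been studied by perturbation theory and simulation \cite{BMA,YKM}. The standard rigorous NLS approximation holds for times $O(\e^{-2})$, where $\e$ is the amplitude \cite{KSM}.

The rigorous results for all times concern pulses with one component. Following Segur and Kruskal \cite{SK}, such pulses were constructed with exponentially small tails \cite{GS,Lu,GGSZ}. Gomide, Guardia, Seara and Zeng \cite{GGSZ} proved that the tails cannot be removed if a certain Stokes constant is nonzero, which holds for generic odd analytic nonlinearities. Kowalczyk and Martel \cite{KM} showed, under an amplitude-energy condition, that small breathers of bounded period split into distant one-component pulses. A two-component pulse beats with a period of order $\e^{-2}$ and lies outside this class.

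The purpose of this work is to construct the two-component breather rigorously and to determine how well it can be localized. Theorem~\ref{t1} gives exact solutions with any number $N$ of components, with an error estimate uniform in $z$ and $t$. Theorem~\ref{t2} shows that the momentum flux of their tails is asymptotically the least possible. For $N=2$ and $g\neq0$ this minimum is a nonzero multiple of $\e^8$, with no genericity assumption. Theorem~\ref{t3} excludes localized two-component breathers for an arbitrary ratio of the frequencies.

Several tools are borrowed. We treat $z$ as the evolution variable and control the tails by the conserved flux, as in Refs.~\cite{Lu,GGSZ}; see also \cite{MM}. Minimizing the tail is an idea familiar from the study of quasi-breathers \cite{FFGR}. We use the squared eigenfunctions of Kaup \cite{Kaup}. Resonance integrals as obstructions to breathers appear in Refs.~\cite{BMW,Den,Sig}, and their study through complex singularities in Refs.~\cite{BMW,Den}.

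Section II introduces the scaled equation and the profile. Section III reduces the linearized problem to an equation for the envelope, and in Section IV the radiation integral is shown to be nonzero. The solution is constructed in Section V, its tail is bounded from below in Section VI, and the results are discussed in Section VII.

\section{The nonlinear Klein-Gordon equation}

Fix $s\in(0,1)$ and distinct $\ka_1,\dots,\ka_N>0$ with $\ka_j^2-s\in\mathbb Z$. For a large integer $M$ put
\begin{equation}\label{scale}
\e^2=\frac{2}{M+s},\qquad x=\e z,\qquad \tau=\frac{\e^2t}{2},\qquad \omega_j=1-\frac{\e^2\ka_j^2}{2},\qquad U=\e w .
\end{equation}
Each $e^{-i\omega_jt}$ is then $2\pi$-periodic in $\tau$. Fix $b>0$ with $16b^2<s/2$. The letter $C$ denotes constants independent of $\e$.

Equation (\ref{kg}) becomes
\begin{equation}\label{w}
w_{xx}-\mu w+\cN(w)=0,\qquad \mu=\e^{-2}(1+\partial_t^2),\qquad \cN(w)=\e^{-3}[\e w-\sin\e w+R(\e w)].
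\end{equation}
On the mode $e^{-im\tau}$ the operator $\mu$ has the eigenvalue
\begin{equation}\label{mu}
\mu_m=\frac12(M+s-|m|)\Big(1+\frac{|m|}{M+s}\Big).
\end{equation}
The modes with $|m|\le M$ are evanescent, with $\mu_m>16b^2$. The others propagate. We write $\av{\cdot}$ for the mean over a period and $r^e$ for the evanescent part of $r$. We use the norms
$$
\|r\|^2=\av{|r|^2},\qquad \en r^2=\|r_x\|^2+\||\mu|^{1/2}r\|^2,
$$
which are functions of $x$. Since $\sum_m|\mu_m|^{-1}\le C\ln M$,
\begin{equation}\label{sob}
\|r\|\le C\en r,\qquad \sup_\tau|r|\le C|\ln\e|^{1/2}\en r .
\end{equation}

The profile of the pulse is
\begin{equation}\label{w0}
U_0=\e w_0,\qquad w_0=4\re\big(A(x,\tau)e^{-it}\big),
\end{equation}
where $A$ is the $N$-soliton bound state of $iA_\tau+A_{xx}+2|A|^2A=0$. Let $E_j=c_je^{\ka_jx+i\ka_j^2\tau}$ with complex $c_j\neq0$. For subsets $I,J$ of $\{1,\dots,N\}$ put
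$$
\Delta_{IJ}=\frac{\prod_{j<l\in I}(\ka_j-\ka_l)\prod_{j<l\in J}(\ka_j-\ka_l)}{\prod_{j\in I,\,l\in J}(\ka_j+\ka_l)},\qquad
F_\nu=\sum_{|I|-|J|=\nu}\Delta_{IJ}^2\prod_{j\in I}E_j\prod_{l\in J}\bar E_l .
$$
Hirota's formula \cite{H73} is
\begin{equation}\label{A}
A=F_1/F_0,\qquad |A|^2=(\ln F_0)_{xx}.
\end{equation}
Let $E=\operatorname{diag}E_j$, and let $K$ be the positive definite matrix with entries $(\ka_j+\ka_l)^{-1}$. By the Cauchy-Binet formula,
\begin{equation}\label{F0}
F_0=\det K\,\det(K^{-1}+EK\bar E)\ge C^{-1}\prod_j(1+|E_j|^2).
\end{equation}
So each monomial in $F_\nu$, divided by $F_0$, is bounded, and it is $O(e^{-|x|\min\ka_j})$ if $I\ne J$.

Define $\chi_j$ by $2\sin(\chi_j/2)=\e\ka_j$. A tilde will indicate that each factor $\ka_j\pm\ka_l$ is replaced by $\frac2\e\tan\frac{\chi_j\pm\chi_l}{2}$, and each exponent $\ka_jx$ by $\e^{-1}x\sin\chi_j$. The $2N$-soliton solution of the sine-Gordon equation \cite{H72} with rapidities $\pm i(\pi/2-\chi_j)$ is $\e W$, where
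$$
\tan\frac{\e W}{4}=\frac{\sum_{\nu\ \rm odd}(\e/2)^{\nu^2}\tilde F_\nu e^{-i\nu t}}{\sum_{\nu\ \rm even}(\e/2)^{\nu^2}\tilde F_\nu e^{-i\nu t}} .
$$
The replacements change the coefficients by $O(\e^2)$, so Eq.~(\ref{F0}) gives
\begin{equation}\label{Ww}
W=w_0+O(\e^2e^{-4b|x|}).
\end{equation}
The same estimate holds for derivatives in $x$, $t$ and $c_j$.

To find the symmetries, put
$$
\gamma_j=\prod_l(\ka_j+\ka_l)\Big/\prod_{l\ne j}|\ka_j-\ka_l|.
$$
The number $\Delta_{IJ}^2\prod_I\gamma_j\prod_J\gamma_l$ is unchanged when $(I,J)$ is replaced by the complements $(J^c,I^c)$. Hence
\begin{equation}\label{sym}
A(-x,\tau;c_j)=A(x,\tau;\gamma_j^2/\bar c_j),\qquad \bar A(x,-\tau;c_j)=A(x,\tau;\bar c_j),
\end{equation}
the second identity being immediate. Thus $w_0$ is even in $x$ and in $t$ if $c_j=\pm\gamma_j$. In the same way $W$ is even in both if $c_j=\pm\tilde\gamma_j=\pm\gamma_j+O(\e^2)$.

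Substituting $w=W+r$ into Eq.~(\ref{w}), we obtain
\begin{equation}\label{r}
r_{xx}-\mu r+f=0,\qquad f=Vr+\e^2S+Z(r),
\end{equation}
where
$$
V=\cN'(W),\qquad S=\e^{-5}R(\e W),\qquad Z(r)=\cN(W+r)-\cN(W)-Vr.
$$
The functions $V,S,V_x,S_x$ are $O(e^{-4b|x|})$. Moreover $V=w_0^2/2+o(1)$, $S=gw_0^5+o(1)$, and $|Z|\le C(|W|+|r|)r^2$ for $|r|\le1$.

The strength of a tail is measured by the mean momentum flux
$$
\cP=\Big\langle\tfrac12U_t^2+\tfrac12U_z^2-\int_0^U(\sin u-R(u))\,du\Big\rangle .
$$
For a periodic solution it does not depend on $z$, and for a localized one it is zero. In the scaled variables $\cP=\e^4\cE[w]$, where
\begin{equation}\label{E}
\cE[r]=\tfrac12\en r^2-\|\mu^{1/2}r^e\|^2+\Big\langle\int_0^r\cN\Big\rangle .
\end{equation}
For a solution of Eq.~(\ref{r}) with $|r|\le1$,
\begin{equation}\label{dE}
\Big|\frac{d\cE[r]}{dx}\Big|=|\av{(\cN(r)-f)r_x}|\le Ce^{-4b|x|}(\|r\|+\e^2)\en r .
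\end{equation}
If $\en r$ grows at most polynomially, then $\cE[r]\to\e^{-4}\cP$ as $|x|\to\infty$, because $W$ decays exponentially. For bounded $r$, the Green function of the evanescent modes gives
\begin{equation}\label{ev}
\en{r^e}(x)\le\int e^{-4b|x-y|}\|f(y)\|\,dy .
\end{equation}

\section{The reduction to the envelope equation}

We call $h(x,\tau)$ an \emph{envelope} if $h(x,\tau+2\pi)=e^{2\pi is}h(x,\tau)$, and write $h=\sum_nh_n(x)e^{i(s-n)\tau}$. The linearized NLS operator is
$$
\cL h=ih_\tau+h_{xx}+4|A|^2h+2A^2\bar h .
$$

\begin{lemma}\label{limit}
Let real periodic functions $r_\e$ satisfy $\en{r_\e}\le Ce^{b|x|}$ and
$$
\|(\partial_x^2-\mu+V)r_\e+\theta_\e S\|\to0
$$
locally uniformly in $x$, where $\theta_\e\to\theta$. Then, along a subsequence, $\|r_\e-2\re(he^{-it})\|\to0$ locally uniformly, where the envelope $h$ satisfies
\begin{equation}\label{lim}
\cL h=-320\,g\theta|A|^4A,\qquad 2\sum_n\big(|h_n'|^2+|n-s||h_n|^2\big)\le\liminf\en{r_\e}^2 .
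\end{equation}
\end{lemma}

\begin{pf}
By Eq.~(\ref{mu}), the modes with $||m|-M|>n_0$ contribute at most $Cn_0^{-1/2}e^{b|x|}$ to $\|r_\e\|$. For fixed $n$ we have $\mu_{M+n}\to s-n$, so the coefficient of $e^{-i(M+n)\tau}$ is locally bounded together with two derivatives. Along a diagonal subsequence it converges in $C^1_{\rm loc}$ to a function $h_n$. This proves the convergence and, by Fatou's lemma, the inequality.

The coefficients of $e^{-it}$ in $\frac12w_0^2\cdot2\re(he^{-it})$ and in $w_0^5$ are $4|A|^2h+2A^2\bar h$ and $320|A|^4A$. By the Riemann-Lebesgue lemma, the other harmonics in $t$ do not contribute to the mode $M+n$ in the limit. This gives the equation.
\end{pf}

To study $\cL$ we recall the reflectionless formulas of Zakharov and Shabat \cite{ZS}, which hold also for complex $\ka_j$ with $\re\ka_j>0$. The linear system
\begin{equation}\label{pq}
\alpha_j=E_jp(\ka_j),\quad \bar\beta_j=E_jq(\ka_j),\qquad
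p(\lambda)=1-\sum_l\frac{\beta_l}{\lambda+\bar\ka_l},\quad q(\lambda)=\sum_l\frac{\bar\alpha_l}{\lambda+\bar\ka_l}
\end{equation}
for $\alpha_j,\beta_j$ has a unique solution, and $A=\sum_j\alpha_j$ solves the NLS equation. For real $\ka_j$ this is the function (\ref{A}), and the determinant of the system is $F_0$. The functions $p,q$ satisfy
\begin{equation}\label{lax}
p_x=-Aq,\qquad q_x=-\lambda q+\bar Ap,
\end{equation}
$$
p_\tau=i|A|^2p-i(\lambda A+A_x)q,\qquad q_\tau=i(\lambda\bar A-\bar A_x)p-i(\lambda^2+|A|^2)q .
$$
Take $\ka_j$ real and $\lambda=ik$ with real $k$. Then $(p,q)$ tends to $(1,0)$ as $x\to-\infty$ and to $(e^{i\delta(k)},0)$ as $x\to+\infty$, with errors $O(e^{-4b|x|})$, where
$$
\delta(k)=2\sum_j\arctan(\ka_j/k).
$$
The squared eigenfunctions $P=p^2e^{i(kx-k^2\tau)}$ and $Q=q^2e^{i(kx-k^2\tau)}$ satisfy
$$
iP_\tau+P_{xx}+4|A|^2P=2A^2Q,\qquad -iQ_\tau+Q_{xx}+4|A|^2Q=2\bar A^2P .
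$$
Therefore
\begin{equation}\label{green}
P\,\overline{\cL h}-Q\,\cL h=-i(\bar hP+hQ)_\tau+(\bar h_xP-\bar hP_x-h_xQ+hQ_x)_x .
\end{equation}

\begin{lemma}\label{kernel}
The exponentially decaying envelopes with $\cL h=0$ form a real space of dimension $2N$. A basis is given by the derivatives of $A$ with respect to $\re c_j$ and $\operatorname{Im}c_j$. If $c_j=\pm\gamma_j$, no nonzero element of this space satisfies $h(-x,\tau)=h(x,\tau)=\bar h(x,-\tau)$.
\end{lemma}

\begin{pf}
Since $h$ solves a linear Schr\"odinger equation with bounded coefficients, it is continuous in $\tau$ with values in $L^2(\mathbb R)$ and is determined by its value at one time. By Eq.~(\ref{green}), the integral
$$
\mathcal I(k)=\int(\bar hP+hQ)\,dx
$$
does not depend on $\tau$. Under $\tau\to\tau+2\pi$ it is multiplied by $e^{-2\pi i(k^2+s)}$. So it vanishes for $k^2+s\notin\mathbb Z$, and by continuity for all $k$.

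Multiply $\mathcal I(k)$ by $\Pi(ik)^2$, where $\Pi(\lambda)=\prod_j(\lambda+\ka_j)$. The polynomial $\Pi p$ is monic of degree $N$, and $\Pi q$ has lower degree. Inverting the Fourier transform, we see that for almost every $\tau$ the function $h(\cdot,\tau)$ solves a real-linear ordinary differential equation with smooth coefficients and leading term $\partial_x^{2N}\bar h$. Its solution space has real dimension $4N$.

Now vary $A$ with respect to the complex parameters $c_j$ and $\ka_j$. Each variation solves $\cL h=0$ and has the form $h^0+\tau h^1$. Here $h^0$ and $h^1$ are decaying envelopes, and $h^1$ is the variation of the $c_j$ alone given by $2i\ka_jc_j\,\delta\ka_j$. The argument above, applied first to $h^1$ and then to $h^0+\tau h^1$, gives $\mathcal I=0$ for all these variations.

They are linearly independent at each $\tau$. Indeed, if $\delta A(\cdot,\tau)=0$, then $(\delta p,\delta q)$ solves Eq.~(\ref{lax}) and vanishes at $-\infty$. That system conserves $|\delta p|^2+|\delta q|^2$ for imaginary $\lambda$, so $\delta p=\delta q=0$. Since $\alpha_l\neq0$ for large negative $x$, the double poles of $\delta q$ give $\delta\ka_l=0$. Equation (\ref{pq}) then gives $\delta c_l=0$.

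The $4N$ variations thus fill the solution space, and $h$ is one of them. It is an envelope only if $h^1=0$, that is, $\delta\ka_j=0$. Finally, by Eq.~(\ref{sym}), the symmetry in $\tau$ forces $\delta c_j$ to be real, and real variations are odd in $x$.
\end{pf}

For real $k$ with $k^2+s\in\mathbb Z$, that is, for $k=\pm k_n$ with $k_n=\sqrt{n-s}$ and $n\ge1$, define
\begin{equation}\label{M}
\cM(k)=\int\av{|A|^4(\bar AP-AQ)}\,dx,\qquad \Gamma=12800\sum_{k^2+s\in\mathbb Z}|\cM(k)|^2 .
\end{equation}
Integration by parts in $\tau$ shows that $\cM$ decreases faster than any power of $k$, so $\Gamma$ is finite. If an envelope satisfies $\cL h=-\Lambda|A|^4A$ with real $\Lambda$, then Eq.~(\ref{green}) gives
\begin{equation}\label{jump0}
\av{\bar h_xP-\bar hP_x-h_xQ+hQ_x}\Big|_{x=-\infty}^{x=+\infty}=-\Lambda\cM(k).
\end{equation}
Suppose also that $\|h\|+\|h_x\|\le Ce^{b|x|}$. Then $h_n''+(n-s)h_n=O(e^{-3b|x|})$ in $\ell^2$. By variation of constants, up to an exponentially decaying error in $\ell^2$, we have as $x\to\pm\infty$
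$$
h_n\simeq0\quad(n\le0),\qquad h_n\simeq a^\pm(k_n)e^{ik_nx}+a^\pm(-k_n)e^{-ik_nx}\quad(n\ge1),
$$
and likewise for the derivatives. Equation (\ref{jump0}) becomes
\begin{equation}\label{jump}
2ik\big(e^{2i\delta(k)}\,\overline{a^+(k)}-\overline{a^-(k)}\big)=\Lambda\cM(k).
\end{equation}
In particular, if $h_n$ is real and even and $h_n\simeq\rho_n\sin(k_nx+\varphi_n)$ at $+\infty$, then
\begin{equation}\label{rho}
2k_n|\rho_n\cos(\varphi_n-\delta(k_n))|=|\Lambda\cM(\pm k_n)| .
\end{equation}

\section{The radiation integral of the two-component pulse}

For $N=1$ the mean in Eq.~(\ref{M}) vanishes, in agreement with the exponential smallness of one-component tails. For two components the situation is different.

\begin{lemma}\label{pos}
Let $N=2$, let $d=\ka_1^2-\ka_2^2$ be a positive integer, and let $c_1c_2\ne0$. There are $C_1,Y_0>0$ such that
$$
|\cM(k)|=(C_1+o(1))\,k\,e^{-Y_0k^2}\qquad\text{as }k\to+\infty,\quad k^2+\ka_1^2\in d\,\mathbb Z .
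$$
In particular $\Gamma>0$.
\end{lemma}

\begin{pf}
After a shift of $\tau$,
$$
F_0={\rm const}\cdot e^{(\ka_1+\ka_2)x}\,[G(x)-\cos d\tau],
$$
where $G$ is a combination of the four exponentials $e^{\pm(\ka_1\pm\ka_2)x}$ with positive coefficients. So $G''>0$, and $G>1$ by Eq.~(\ref{F0}). Write $G=\cosh(dY(x))$. The function $Y>0$ grows linearly at infinity and has a unique minimum $Y_0=Y(x_0)$, which is nondegenerate.

Continue $A$, $B=\bar A$, $p$ and $q$ analytically to $\tau=-iy$. Each is an entire function of $(x,y)$ divided by $F_0$, and
\begin{equation}\label{heat}
A_y=A_{xx}+2A^2B,\qquad -B_y=B_{xx}+2AB^2 .
\end{equation}
The integrand in Eq.~(\ref{M}) is
$$
\mathcal S=(AB)^2(Bp^2-Aq^2)e^{ikx-k^2y}.
$$
For the values of $k$ considered it has period $2\pi i/d$ in $y$, and for large $k$ it tends to zero as $\re y\to+\infty$. In the right half of a period strip its only pole is $y=Y(x)$. Therefore
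\begin{equation}\label{res}
\cM(k)=-d\int\operatorname*{Res}_{y=Y(x)}\mathcal S\;dx .
\end{equation}

We next find the leading terms at $(x_0,Y_0)$, giving weight 1 to $\xi=x-x_0$ and weight 2 to $\eta=y-Y_0$. The leading term of $F_0$ is a multiple of $D=\xi^2-c\eta$ with $c=2/Y''(x_0)>0$. By Eq.~(\ref{A}),
$$
F_1F_{-1}=F_0F_{0,xx}-F_{0,x}^2,
$$
and the leading term of the right side is a nonzero multiple of the irreducible polynomial $\xi^2+c\eta$. Hence one of $F_{\pm1}$ does not vanish at the point, and either $A$ or $B$ has leading term ${\rm const}/D$. Now $AB\simeq(\ln D)_{\xi\xi}$, and
$$
\big(\partial_\xi^2+2(\ln D)_{\xi\xi}\big)D^{-1}=2D^{-2},\qquad \partial_\eta D^{-1}=cD^{-2}.
$$
Equation (\ref{heat}) thus requires $c=2$ in the first case and $c=-2$ in the second. Since $c>0$, we have $D=\xi^2-2\eta$ and $A\simeq A_0/D$ with $A_0\ne0$. The scaling $(A,B,q)\to(A/A_0,A_0B,A_0q)$ preserves Eq.~(\ref{lax}) and multiplies $\mathcal S$ by a constant, so we may take $A_0=1$.

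Write $\Pi p=\lambda^2+p_1\lambda+p_2$ and $\Pi q=B\lambda+q_2$. From Eq.~(\ref{lax}),
$$
p_1=\ka_1+\ka_2-(\ln F_0)_x,\qquad q_2=Bp_1-B_x,\qquad Bp_2=q_{2,x}.
$$
The leading terms are consequently
$$
A\simeq\frac1D,\qquad B\simeq2-\frac{4\xi^2}{D},\qquad p_1\simeq-\frac{2\xi}D,\qquad q_2\simeq\frac{4\xi}D,\qquad p_2\simeq\frac2D .
$$
Replace $(\xi,\eta)$ by $(\xi/k,\eta/k^2)$ and let $k\to\infty$. In terms of $\zeta=i\xi$ and $v=2/D$,
$$
k^{-2}A\to\frac v2,\qquad B\to2(1+\zeta^2v),\qquad p\to1+(\zeta-1)v,\qquad kq\to-2i\big(1+\zeta(\zeta-1)v\big).
$$
It follows that
\begin{equation}\label{Slim}
k^{-4}e^{Y_0k^2-ikx_0}\mathcal S\to2v^2(1+\zeta^2v)^2\sum_{j=0}^3\pi_j(\zeta)v^j\;e^{1/v}e^{i\xi-\xi^2/2},
\end{equation}
where
$$
\pi_0=1,\qquad \pi_1=\zeta^2+2\zeta-1,\qquad \pi_2=2\zeta^3+\zeta^2-4\zeta+1,\qquad \pi_3=2\zeta^4-4\zeta^3+2\zeta^2 .
$$

This limit may be taken inside Eq.~(\ref{res}). Outside a small fixed neighborhood of $x_0$ the residue is at most $Ck^Ce^{C|x|-k^2Y(x)}$, which gives a negligible contribution. Inside it, write the residue as an integral over the circle $|y-Y(x)|=k^{-2}$, on which $|F_0|\ge C^{-1}k^{-2}$. The numerators are analytic and have the weights found above. So on this circle the left side of Eq.~(\ref{Slim}) is bounded by $C(1+|\xi|)^Ce^{-\xi^2/C}$, and dominated convergence applies.

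The residue of $v^je^{1/v}$ in $\eta$ is $-1/(j-1)!$. For $n=0,\dots,8$ the integrals $\int\zeta^ne^{i\xi-\xi^2/2}d\xi$ equal $\sqrt{2\pi/e}$ times
$$
1,\ -1,\ 0,\ 2,\ -2,\ -6,\ 16,\ 20,\ -132 .
$$
In the same units the integrals $T_{lj}$ of $\zeta^{2l}\pi_j$ are
$$
\begin{array}{c|rrrr}
 &j=0&j=1&j=2&j=3\\ \hline
l=0&1&-3&9&-12\\
l=1&0&2&-22&52\\
l=2&-2&6&78&-312
\end{array}
$$
The change of variables contributes $k^{-3}$. Hence $k^{-1}e^{Y_0k^2}|\cM(k)|$ tends to a positive multiple of
$$
\sum_{l=0}^2\binom2l\sum_{j=0}^3\frac{T_{lj}}{(j+l+1)!}=\frac12-\frac3{10}+\frac2{15}=\frac13 .
$$
This proves the lemma.
\end{pf}

As a check, replace $|A|^4$ by $|A|^2$ in Eq.~(\ref{M}). The integral must then vanish, because $\cL A=4|A|^2A$. The table indeed gives $\sum_jT_{0j}/j!+\sum_jT_{1j}/(j+1)!=\frac12-\frac12=0$.

Lemmas \ref{kernel} and \ref{pos} and Eq.~(\ref{jump0}) did not use that $s$ is not an integer.

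\section{The solution of the nonlinear Klein-Gordon equation}

\begin{theorem}\label{t1}
Let $N\ge1$, $c_j=\pm\gamma_j$ and $\vartheta>0$. For every sufficiently large $M$, Eq.~(\ref{kg}) has a smooth solution $U$ on the whole $(z,t)$ plane, even in $z$ and in $t$, with period $4\pi/\e^2$ in $t$. The difference $\Psi=U-U_0$ and the flux satisfy
\begin{equation}\label{est}
\sup_{z,t}|\Psi|\le C\e^3|\ln\e|^{1/2},\qquad \sup_z\av{\Psi^2+\Psi_t^2+\Psi_z^2}\le C\e^6,\qquad \cP\le(g^2\Gamma+\vartheta)\e^8 .
\end{equation}
\end{theorem}

\begin{pf}
Take $W$ even in $x$ and $t$. Let $\mathcal B$ be the space of real periodic functions, even in $x$ and in $\tau$ and continuous in $x$ with values in $L^2$, with the norm $\sup_xe^{-b|x|}\|r\|$.

\emph{1. The Green operators.} Put $\varphi_n=\delta(k_n)$, except when $\cos\delta(k_n)=0$. In that case put $\varphi_n=\delta(k_n)+\vartheta'$ with a small $\vartheta'>0$. Since $\delta(k_n)\to0$, the numbers $\tan\varphi_n$ are bounded.

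We define two right inverses $\cG$ and $\cG_0$ of $\partial_x^2-\mu$. On an evanescent mode both have the kernel $-e^{-\sqrt{\mu_m}|x-y|}/(2\sqrt{\mu_m})$. On the modes $|m|=M+n$ with $n\ge1$, put $\tilde k_n=\sqrt{-\mu_m}$ and
$$
(\cG f)_m=\int_{\mathbb R}\frac{\sin\tilde k_n|x-y|+\tan\varphi_n\cos\tilde k_n(x-y)}{2\tilde k_n}f_m(y)\,dy,\qquad
(\cG_0f)_m=\int_0^x\frac{\sin\tilde k_n(x-y)}{\tilde k_n}f_m(y)\,dy .
$$
Uniformly in $\e$, we have $\en{\cG f}\le C\int\|f\|dy$, and $\cG_0$ is bounded on $\mathcal B$. For even, exponentially decaying $f$,
\begin{equation}\label{far}
(\cG f)_m\simeq\frac{\sin(\tilde k_nx+\varphi_n)}{2\tilde k_n\cos\varphi_n}\int f_m(y)\cos\tilde k_ny\,dy\qquad(x\to+\infty).
\end{equation}

\emph{2. The linear problem.} The operator $\cG V$ maps the unit ball of $\mathcal B$ into a set on which $\sup_x\en\cdot$ is bounded. By the Arzel\`a-Ascoli theorem it is compact. We claim that $1+\cG V$ has an inverse bounded uniformly for small $\e$.

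If not, the Fredholm alternative gives a sequence $\e\to0$ and $r_\e$ of norm 1 with $r_\e+\cG Vr_\e\to0$. Apply Lemma \ref{limit} to $-\cG Vr_\e$ with $\theta=0$. These functions have norm tending to 1 and are bounded uniformly in $x$, so the limit $h$ is not zero. Its coefficients are real and even. Passing to the limit in the integral that defines $\cG$, we find $h_n\simeq\rho_n\sin(k_nx+\varphi_n)$. Equation (\ref{rho}) with $\Lambda=0$ gives $\rho_n=0$ for all $n\geq1$. Thus $h$ decays exponentially, contrary to Lemma \ref{kernel}.

\emph{3. The truncated equation.} Let $\hat r$ be the pointwise truncation of $r$ to $[-\e^{3/2},\e^{3/2}]$. Then $|Z(\hat r)|\le C\e^3$, and $r\mapsto Z(\hat r)$ has Lipschitz constant $C\e^{3/2}$ on $\mathcal B$. By the contraction principle the equation
$$
r=-(1+\cG V)^{-1}\big[\e^2\cG S+\cG_0Z(\hat r)\big]
$$
has a solution with $\|r\|\le C\e^2e^{b|x|}$. It solves Eq.~(\ref{r}) with $Z(\hat r)$ in place of $Z(r)$. Put $f^0=Vr+\e^2S$. Then
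\begin{equation}\label{split}
r=-\cG f^0-\cG_0Z(\hat r),\qquad \en{\cG f^0}\le C\e^2,\qquad \en{\cG_0Z(\hat r)}\le C\e^3(1+|x|),\qquad \en{r^e}\le C\e^2 .
\end{equation}
Also $(r,r_x)$ is continuous in $x$ with values in $H^1\times L^2$.

\emph{4. Removal of the truncation.} Let $[0,x_*)$ be the maximal interval on which $\sup_\tau|r|<\e^{3/2}$. It is not empty, by Eqs.~(\ref{sob}) and (\ref{split}). On this interval Eq.~(\ref{r}) holds exactly. For $\sigma=\sup_{[0,x]}\en r$ with $x<x_*$, Eqs.~(\ref{E}), (\ref{dE}) and (\ref{split}) give
$$
\sigma^2\le C\e^4+C\e^2\sigma+C\e^3\sigma^2 .
$$
Hence $\sigma\le C\e^2$. By Eq.~(\ref{sob}), $\sup_\tau|r|\le C\e^2|\ln\e|^{1/2}<\frac12\e^{3/2}$. So $x_*=\infty$, and $U=\e(W+r)$ solves Eq.~(\ref{kg}) everywhere.

For fixed $\e$, the operators $\cG$ and $\cG_0$ gain one derivative in $\tau$, and $\cG_0$ preserves polynomial growth in $x$. Iterating the first formula of Eq.~(\ref{split}) and using Eq.~(\ref{r}), we see that $U$ is smooth. Since $\|r_t\|^2\le\|r\|^2+\e^2\en r^2$, the first two estimates in Eq.~(\ref{est}) follow from Eq.~(\ref{Ww}).

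\emph{5. The flux.} Evaluate $\cE[r]$ at $x=\e^{-1/2}$. By Eq.~(\ref{dE}) it differs there from $\e^{-4}\cP$ by $o(\e^4)$. At this point $\cG_0Z$ and the evanescent part of $\cG f^0$ are $o(\e^2)$, and so is the error in Eq.~(\ref{far}). Therefore
$$
\e^{-8}\cP=\sum_{n\ge1}\frac{1}{4\cos^2\varphi_n}\Big|\int\e^{-2}f^0_{M+n}\cos\tilde k_ny\,dy\Big|^2+o(1).
$$
Because $\int\|f^0_x\|dx\le C\e^2$, an integration by parts bounds the sum over $n>n_0$ by $C/n_0$. Apply Lemma \ref{limit} to $r/\e^2$, with $\theta=1$. Along a subsequence the $n$th term tends to $k_n^2\rho_n^2$, where $\rho_n$ obeys Eq.~(\ref{rho}) with $\Lambda=320g$. Since $320^2/8=12800$,
$$
\limsup\e^{-8}\cP\le\frac{(320g)^2}{8\cos^2\vartheta'}\sum_k|\cM(k)|^2=\frac{g^2\Gamma}{\cos^2\vartheta'} .
$$
It remains to choose $\vartheta'$ small.
\end{pf}

For $N=2$, $\ka_1>\ka_2$ and $c_j=\gamma_j$, the solution is the two-component breather
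\begin{equation}\label{vb}
U=\frac{8\e(\ka_1^2-\ka_2^2)\,[\ka_1\cosh(\ka_2x)\cos\omega_1t+\ka_2\cosh(\ka_1x)\cos\omega_2t]}
{\ka_-^2\cosh(\ka_+x)+\ka_+^2\cosh(\ka_-x)+4\ka_1\ka_2\cos(\omega_2-\omega_1)t}+O(\e^3|\ln\e|^{1/2}),
\end{equation}
where $\ka_\pm=\ka_1\pm\ka_2$ and $x=\e z$. Taking $\ka_1^2=\ka_2^2+1$, one obtains every ratio $\ka_1/\ka_2>1$ except the values $\sqrt{1+1/n}$, $n=1,2,\dots$

A Lorentz transformation with any velocity $|V_0|<1$ gives a traveling solution with the same uniform error. The two carriers in Eq.~(\ref{vb}) become $\cos[(k_0\mp Q_0)z-(\omega_0\mp\Omega_0)t]$, where
$$
\omega_0=\frac{\omega_1+\omega_2}{2\sqrt{1-V_0^2}},\qquad \Omega_0=\frac{\e^2(\ka_1^2-\ka_2^2)}{4\sqrt{1-V_0^2}},\qquad k_0=V_0\omega_0,\qquad Q_0=V_0\Omega_0 .
$$
Thus one component has the sum, and the other the difference, of the frequencies and wave numbers.

Cutting off the tail gives pulses of finite energy.

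\begin{corollary}\label{cor}
In the setting of Theorem \ref{t1}, let $\e^{-2}\le T\le\e^{-5}$. Then Eq.~(\ref{kg}) has a solution $U^T$ with smooth compactly supported initial data such that $\Psi=U^T-U_0$ satisfies
$$
\int(\Psi^2+\Psi_t^2+\Psi_z^2)\,dz\le C\e^6T\qquad\text{for }|t|\le T .
$$
The energy of $U_0$ is of order $\e$, so the relative error tends to zero whenever $T=o(\e^{-5})$.
\end{corollary}

\begin{pf}
The function $\e r$ solves the linear Klein-Gordon equation with a source bounded by $C\e^2|\e r|+C\e^5$. By the mean-square bound in Eq.~(\ref{est}), there is an instant at which its energy in $|z|\le16T$ is at most $C\e^6T$. The energy inequality in a domain of dependence, applied over one period $4\pi/\e^2$, gives the same bound in $|z|\le3T$ at all times.

Multiply the initial data of $U$ by a smooth cutoff equal to 1 for $|z|\le2T$ and to 0 for $|z|\ge3T$. The new data are small in $H^1\times L^2$. So $U^T$ is global and uniformly small, and its energy density is comparable to the quadratic one. By finite speed of propagation, $U^T=U$ for $|z|,|t|\le T$. The energy in $|z|\ge T$ is initially at most $C\e^6T$. It changes only through the flux $U_tU_z$ at $z=\pm T$, whose time integral is at most $C\e^6T$ by Eq.~(\ref{est}). Equation (\ref{Ww}) completes the proof.
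\end{pf}

\section{The minimal tail}

The next theorem assumes no symmetry and no decay.

\begin{theorem}\label{t2}
Let the $c_j\ne0$ be arbitrary. For a sequence $M\to\infty$, let $U$ be $C^2$ solutions of Eq.~(\ref{kg}) with period $4\pi/\e^2$ and $\sup_{z,t}|U-U_0|=o(\e)$. Then
$$
\liminf\e^{-8}\cP\ge g^2\Gamma .
$$
In particular, if $N=2$ and $g\neq0$, these solutions have infinite energy for all large $M$.
\end{theorem}

\begin{pf}
We first choose the parameters $c'$ of $W$ so that $r=U/\e-W$ satisfies
\begin{equation}\label{orth}
\int\av{r\,\partial_iw_0}\,dx=0,
\end{equation}
where $\partial_i$ runs over the derivatives in $\re c_j$ and $\operatorname{Im}c_j$. As functions of $c'$, the left sides converge in $C^1$ to $8\re\int\av{(A(c)-A(c'))\overline{\partial_iA(c)}}\,dx$. This map vanishes at $c'=c$. Its Jacobian there is a nonzero multiple of a Gram matrix, invertible by Lemma \ref{kernel}. So Eq.~(\ref{orth}) has a solution $c'\to c$, and $\sup|r|\to0$. The estimates of Section II and Lemma \ref{limit} remain valid with these varying parameters.

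Put $H=\e^{-4}\cP$. Since $f$ is bounded, $\en r$ grows at most linearly, and so $\cE[r]\to H$ at infinity. Equations (\ref{E})--(\ref{ev}) then show that $\sigma=\e^2+\sup_x\en r$ is finite. We have
$$
\|f\|\le Ce^{-4b|x|}(\|r\|+\e^2)+o(1)\|r\|,
$$
and the same equations give, uniformly in $x$,
\begin{equation}\label{key}
\big|\en r^2(x)-2H\big|\le C\sigma e^{-b|x|}\int e^{-b|y|}(\|r\|+\e^2)\,dy+o(\sigma^2).
\end{equation}
We may assume that $H\le C\e^4$, since otherwise there is nothing to prove.

We claim that $\sigma\le C\e^2$. If not, $\e^2/\sigma\to0$ along a subsequence. Lemma \ref{limit}, applied to $r/\sigma$, yields an envelope with $\cL h=0$, and Eq.~(\ref{key}) gives $\|h\|^2\le Ce^{-b|x|}$. By Lemma \ref{kernel} and Eq.~(\ref{orth}), $h=0$. The integral in Eq.~(\ref{key}) is then $o(\sigma)$, so $\sigma=o(\sigma)$, which is impossible.

Now apply Lemma \ref{limit} to $r/\e^2$, along any subsequence on which $H/\e^4$ has a limit $H_0$. Letting $x\to\pm\infty$ in Eqs.~(\ref{lim}) and (\ref{key}), we obtain $H_0\ge2\sum_kk^2|a^\pm(k)|^2$. Average these two inequalities and use Eq.~(\ref{jump}) with $\Lambda=320g$:
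$$
H_0\ge\sum_kk^2\big(|a^+(k)|^2+|a^-(k)|^2\big)\ge\frac{\Lambda^2}{8}\sum_k|\cM(k)|^2=g^2\Gamma .
$$
For small $U$ the potential energy is nonnegative, so the mean energy density is at least $\cP$ at every $z$. The last assertion follows from Lemma \ref{pos}.
\end{pf}

Finally we drop the relation between $\e$ and an integer $M$. Let $N=2$, and let $\ka_1>\ka_2>0$ and $c_1c_2\neq0$ be arbitrary. Both $w_0$ and $W$ depend on $t$ only through the phases $\psi_j=\omega_jt$. We regard them as functions of $x$ and of a point $\psi=(\psi_1,\psi_2)$ of the torus.

\begin{theorem}\label{t3}
Let $g\ne0$ and $b>0$. There is no sequence $\e\to0$, with frequencies $\omega_j=1-\frac12\e^2(\ka_j^2+o(1))$ and $C^2$ functions $w_\e(x,\psi)$, such that $\e w_\e(\e z,\psi_1+\omega_1t,\psi_2+\omega_2t)$ solves Eq.~(\ref{kg}) for every $\psi$ and
$$
\sup_{x,\psi}e^{b|x|}\big(|w_\e-w_0|+|\nabla_\psi(w_\e-w_0)|\big)\to0 .
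$$
\end{theorem}

For irrational $\omega_1/\omega_2$ it is enough, by density, to assume the equation for one $\psi$.

\begin{pf}
Rescaling $\e$ and decreasing $b$, we may assume that $\omega_2-\omega_1=\e^2/2$ and $4b<\ka_2$. Then $d=1$, and we take $s=\ka_2^2$. Let $\av\cdot$ now be the mean over the torus. Take $W$ with the frequencies $\omega_j$, and impose Eq.~(\ref{orth}) on $r=w_\e-W$ as before. Then $e^{b|x|}(|r|+|\nabla_\psi r|)\to0$ uniformly. With $\sigma=\e^2+\sup_xe^{b|x|}\|r\|$,
\begin{equation}\label{f3}
\|f\|\le Ce^{-2b|x|}\|r\|+C\e^2e^{-4b|x|}\le C\sigma e^{-3b|x|}.
\end{equation}

A Fourier mode of $r$ with $\mu\ge b^2$ is given by the decaying Green function. For $\mu<b^2$ no nonzero free solution is $O(e^{-b|x|})$ at either end. Such a mode therefore equals
$$
-\int_x^{\pm\infty}\mu^{-1/2}\sinh\big(\mu^{1/2}(y-x)\big)f(y)\,dy\qquad(\pm x\ge0).
$$
Estimating the two kernels, we obtain
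\begin{equation}\label{w3}
e^{b|x|}\big(\|r_x\|+\|(1+|\mu|)^{1/2}r\|\big)\le C\int e^{2b|y|}\|f\|\,dy\le C\sigma .
\end{equation}

The mode $e^{-ij\psi_2-in(\psi_2-\psi_1)}$ has frequency $j\omega_2+n\e^2/2$. The modes with $|n|>\e^{-2}$ contribute at most $\e^2\|\nabla_\psi r\|=o(\sigma)$ to $\|r\|$. Among the others, those with $j\ne\pm1$ have $|\mu|\ge C^{-1}\e^{-2}$, and those with $j=\pm1$ have $|\mu|\ge|n|/2-C$. For $j=1$ and fixed $n$, $\mu\to s-n$. So the proof of Lemma \ref{limit} applies to $r/\sigma$. Along a subsequence it gives an envelope with
$$
\|h\|+\|h_x\|\le Ce^{-b|x|},\qquad \cL h=-320g\theta|A|^4A,\qquad \theta=\lim\e^2/\sigma .
$$
The left side of Eq.~(\ref{jump0}) vanishes, so $\theta=0$ by Lemma \ref{pos}. Then $h=0$ by Lemma \ref{kernel} and Eq.~(\ref{orth}). By Eq.~(\ref{f3}) and dominated convergence, the integral in Eq.~(\ref{w3}) is $o(\sigma)$. Hence $\sigma=o(\sigma)$, a contradiction.
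\end{pf}

\section{Conclusion}

The nonlinear Klein-Gordon equation (\ref{kg0}) has exact solutions whose core oscillates with the sum and difference of frequencies and wave numbers. Their profile is given by Eq.~(\ref{vb}), and for any number of components by Eqs.~(\ref{w0}) and (\ref{A}). In contrast with the formal solution of Ref.~\cite{A1}, the components have different envelopes and their frequencies differ by $O(\e^2)$. The approximation holds for all $z$ and $t$, and suitable pulses of finite energy follow it for times $o(\e^{-5})$.

By Theorems \ref{t1} and \ref{t2}, the least momentum flux of a periodic solution with such a symmetric profile is
$$
\cP_{\min}=(g^2\Gamma+o(1))\,\e^8 .
$$
For the cubic equation $g^2\Gamma=\frac89\sum_k|\cM(k)|^2$, and this is positive for every two-component pulse. The obstruction to localization is thus a power of the amplitude, whereas for one component it is exponentially small. The reason is that the combination frequencies $\omega_2+n(\omega_2-\omega_1)$ enter the continuous spectrum at wavelengths comparable to the width of the pulse. By Theorem \ref{t3}, small localized breathers with this two-component profile can exist only if the quintic term agrees with that of the sine. They therefore exist in the sine-Gordon model of self-induced transparency but not in its cubic truncation.

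Some questions remain open. The existence theorem requires the commensurate frequencies of Eq.~(\ref{scale}). Positivity of $\Gamma$ has been proved only for $N=2$. Corollary \ref{cor} concerns specially prepared data and is not a stability statement.

\end{document}
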